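\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Nucleon Decays, Axial Couplings, and Hyperon Masses in the\\
Three-Flavor Mirror Model with Four Baryonic Multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended Linear Sigma Model with four baryonic multiplets was originally fitted to data
after a reduction to two flavors, where it underestimates the width of $N(1535)\to N\eta$ by a
factor of ten. We treat the model with three flavors and full mixing. We show that the nucleons
couple to the strange component of the $\eta$ through a matrix which is fixed by chiral symmetry
and squares to one. With this coupling, and with no new parameter, we construct a solution which
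gives $\Gamma_{N(1535)\to N\eta}=65$ MeV and lowers the $\chi^2$ of the original thirteen
observables from $10.3$ to $0.4$. For the hyperons we derive exact sum rules. One of them excludes
the original Lagrangian for all values of its couplings. After adding four flavor-dependent mirror
masses, the same solution describes nine hyperon masses to about $3\%$, as well as the axial
coupling of $\Sigma^-\to n$. Finally, we prove that $N(939)$, $N(1535)$ and $N(1440)$, $N(1650)$
are chiral partners for all couplings outside an explicit hypersurface, and we extend this
statement to the hyperons.
\end{abstract}

\section{Introduction}

Models with linearly realized chiral symmetry relate the masses of the baryons to their
couplings to mesons. In the mirror assignment \cite{DK,JOH} they also admit a baryon mass which
survives the restoration of the symmetry. The extended Linear Sigma Model (eLSM) combines this
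assignment with (pseudo)scalar and (axial-)vector mesons \cite{Gallas,Parganlija}.

Olbrich, Z\'et\'enyi, Giacosa, and Rischke \cite{OZGR} formulated the baryonic sector of the eLSM
for three flavors, using four multiplets built from a quark and a ``good'' diquark. They fitted
its two-flavor reduction to thirteen properties of $N(939)$, $N(1440)$, $N(1535)$, and $N(1650)$
and found three minima with $\chi^2\geq10.3$. By following the masses numerically at these minima,
they identified $N(1535)$ as the chiral partner of the nucleon. Two problems remained. The width of
$N(1535)\to N\eta$ came out near 6 MeV instead of $63\pm18$ MeV, and the hyperons were not studied.

The first problem also arises in models with two multiplets \cite{Nemoto,Gallas}. In
Ref.\ \cite{anomaly} it was addressed by adding an anomalous interaction with an adjustable
strength, while the mixing of the four multiplets was neglected. The second problem has been
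studied in related models. Minamikawa et al.\ \cite{MGKH} used the same chiral representations up
to second order in the meson field and found an incorrect ordering of the negative-parity
hyperons. The ordering was repaired in Refs.\ \cite{GKH,GH} by adding the representation $(3,6)$,
which contains a ``bad'' diquark. Recently, Gao and Harada \cite{GaoHarada} obtained
$m_N<m_\Sigma<m_\Xi$ for both parities, together with the nucleon sigma terms, from good diquarks
in a quark-diquark loop model. Axial couplings in models with several parity doublets were analyzed
in Refs.\ \cite{NH,YH}. To our knowledge, no linear three-flavor model has so far described the
$N\pi$ and $N\eta$ decays, the axial couplings, and the hyperon spectrum with one set of parameters.

In this work we give such a set. The $\eta$ problem is solved by the Lagrangian of
Ref.\ \cite{OZGR} as it stands, because it contains a coupling of the nucleons to
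$\eta_S\sim\bar ss$ which is lost in the reduction to two flavors. The hyperons, in contrast,
provably require an extension, for which four parameters suffice.

In Sec.\ 2 we state the model and derive its mass matrices, sum rules, pseudoscalar couplings,
and chiral partners. In Sec.\ 3 we construct the solution and compare it with data. Section 4
contains our conclusions, and two appendices treat the $\Lambda$ states and the decay widths.
We work at tree level, with exact isospin symmetry and $\hbar=c=1$.

\section{The Model and its Implications}

\subsection{Baryonic Fields and Lagrangian}

We combine the $3\times3$ matrix fields $N_{1,2}$ and $M_{1,2}$ of Ref.\ \cite{OZGR} into four
Dirac fields of positive parity,
\begin{equation}
B=(\psi,\chi,\psi',\chi')^T=(N_{1L}-N_{2R},\;N_{1R}-N_{2L},\;M_{1R}-M_{2L},\;M_{1L}-M_{2R})^T .
\end{equation}
Under chiral transformations $\psi_L,\psi'_R\to U_L(\cdot)U_R^\dagger$ and
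$\chi_L,\chi'_R\to U_L(\cdot)U_L^\dagger$, and likewise with $L\leftrightarrow R$. The left flavor
index belongs to the quark and the right one to the diquark. The (pseudo)scalar mesons transform
as $\Phi\to U_L\Phi U_R^\dagger$. The non-derivative single-trace terms of Ref.\ \cite{OZGR} become
\begin{align}
-\mathcal L_{\Phi}=\Tr\bigl\{&g_N(\bar\psi_L\Phi\chi_R+\bar\chi_L\Phi\psi_R)
+g_M(\bar\psi'_L\Phi^\dagger\chi'_R+\bar\chi'_L\Phi^\dagger\psi'_R)\nonumber\\
&+m_{0,1}(\bar\psi_L\psi'_R+\bar\psi'_L\psi_R)+m_{0,2}(\bar\chi_L\chi'_R+\bar\chi'_L\chi_R)
\label{L}\\
&-\kappa_1'\bar\psi_L\Phi\psi_R\Phi-\kappa_1\bar\chi_L\Phi\chi_R\Phi^\dagger
-\kappa_2\bar\psi'_L\Phi^\dagger\psi'_R\Phi^\dagger
-\kappa_2'\bar\chi'_L\Phi^\dagger\chi'_R\Phi\bigr\}+\text{h.c.}\nonumber
\end{align}
The (axial-)vector mesons enter through covariant derivatives which act on the left index only:
\begin{equation}
\mathcal L_V=\Tr\{\bar B\gamma^\mu C\,(V_\mu-\gamma^5XA_\mu)B\},\qquad
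C=\diag(c_2,c_1,c_3,c_4),\qquad X=\diag(1,1,-1,-1).
\label{LV}
\end{equation}
Equations (\ref{L}) and (\ref{LV}) contain the twelve parameters of Ref.\ \cite{OZGR}. The
condensate is $\langle\Phi\rangle=\diag(v_1,v_2,v_3)$, with $v_1=v_2=\varphi_N/2$ and
$v_3=\varphi_S/\sqrt2$. We set $r=v_3/v_1$.

For the hyperons we add
\begin{equation}
-\mathcal L_s=\Tr\bigl\{\bar\psi\,[a_1P_s\psi'+b_1\psi'(1-P_s)]
+\bar\chi\,[a_2P_s\chi'+b_2\chi'(1-P_s)]\bigr\}+\text{h.c.},\qquad P_s=\diag(0,0,1).
\label{Ls}
\end{equation}
Thus $a_k$ shifts the mirror mass when the quark is strange, and $b_k$ does so when the diquark
contains a strange quark. The nucleons are not affected.

As written, $\mathcal L_s$ is an explicit breaking term. It can be made chirally invariant by
replacing $P_s$ with $(\Phi\Phi^\dagger-v_1^2)/(v_3^2-v_1^2)$ on an index that transforms with
$U_L$, and with the same function of $\Phi^\dagger\Phi$ on an index that transforms with $U_R$.
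Operators of this type appear in Ref.\ \cite{MGKH}. Since $\Phi\Phi^\dagger$ has no term linear in
$\pi$ or $\eta$, the two versions agree on every vacuum observable computed below.

\subsection{The Mass Matrices}

For a flavor component $B_{ij}$ with $i\neq j$ the mass term is $-\bar B_{ij}\M B_{ij}$, where
\begin{equation}
\M=\begin{pmatrix}d_1&y_1&\mu_1&0\\ y_1&d_2&0&\mu_2\\ \mu_1&0&d_3&y_2\\ 0&\mu_2&y_2&d_4\end{pmatrix},
\qquad
\begin{aligned}
(d_1,d_2,d_3,d_4)&=-v_iv_j\,(\kappa_1',\kappa_1,\kappa_2,\kappa_2'),\\
(y_1,y_2)&=v_i\,(g_N,g_M),\\
\mu_k&=m_{0,k}+a_k\delta_{i3}+b_k(1-\delta_{j3}).
\end{aligned}
\label{M}
\end{equation}
The states $p$, $\Sigma^+$, and $\Xi^0$ have $(i,j)=(1,3)$, $(1,2)$, and $(3,2)$. In terms of the
nucleonic entries $d$ and $y$ we therefore have
\begin{equation}
N:\ (d,\;y,\;m_0),\qquad\Sigma:\ (d/r,\;y,\;m_0+b),\qquad\Xi:\ (d,\;ry,\;m_0+a+b).
\label{scaling}
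\end{equation}
The $\Lambda$ matrix has the same pattern of zeros and is derived in Appendix A.

Let $\M u_n=\lambda_nu_n$ with real orthonormal $u_n$. A positive $\lambda_n$ is the mass of a
positive-parity state. A negative $\lambda_n$ describes, after a factor $\gamma^5$ is absorbed in
the field, a negative-parity state of mass $-\lambda_n$. With $e_a=d_a-\lambda$, the eigenvalues
are the roots of
\begin{equation}
\det(\M-\lambda)=(e_1e_3-\mu_1^2)(e_2e_4-\mu_2^2)-y_1^2e_3e_4-y_2^2e_1e_2
+y_1^2y_2^2-2y_1y_2\mu_1\mu_2 .
\label{char}
\end{equation}

\subsection{Sum Rules}

Traces of mass matrices were used in Ref.\ \cite{GH} to constrain models of first order in $\Phi$.
Here we use the first two moments. For each flavor, $Q=\Tr\M^2$ is the sum of the four squared
masses. The quantity $W=-\Tr\M$ is the sum of the negative-parity masses minus the sum of the
positive-parity masses. Equation (\ref{scaling}) gives, to all orders in $r-1$,
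\begin{align}
Q_\Sigma-Q_N&=-\Bigl(1-\frac1{r^2}\Bigr)\sum_{a=1}^4d_a^2
+2\sum_{k=1}^2\bigl[(m_{0,k}+b_k)^2-m_{0,k}^2\bigr],\label{Q}\\
W_N&=W_\Xi=r\,W_\Sigma .\label{W}
\end{align}

Without $\mathcal L_s$, Eq.\ (\ref{Q}) implies $Q_\Sigma\leq Q_N$ for every $r\geq1$. The nucleon
masses $939$, $1430$, $1530$, and $1650$ MeV give $Q_N=7.99$ GeV$^2$. The light assignment
$\Sigma(1193)$, $\Sigma(1620)$, $\Sigma(1660)$, $\Sigma(1750)$ of Ref.\ \cite{OZGR} already gives
$Q_\Sigma=9.87$ GeV$^2$. If every excited mass is moved by $5\%$ in the favorable direction, the
two values are $8.72$ and $9.04$ GeV$^2$, and the inequality is still violated.
\emph{Hence no choice of couplings in the original Lagrangian describes both the nucleons and the
$\Sigma$ states.} Its double-trace terms cannot help: $\epsilon_{1,2}$ act only on $\Lambda$ states,
and $\epsilon_{3,4}$ shift $m_{0,k}$ equally for all flavors.

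Equation (\ref{W}) holds with or without $\mathcal L_s$ and contains no baryonic parameter. From
$W_N=811$ MeV and $r=1.084$ we obtain $W_\Sigma=748$ MeV. The negative-parity pair $\Sigma(1750)$,
$\Sigma(1900)$ gives about 800 MeV, whereas $\Sigma(1620)$, $\Sigma(1750)$ gives about 520 MeV. We
therefore adopt the first pair. For the excited $\Xi$ states the rule reads
\begin{equation}
m_{\Xi_1(1/2^-)}+m_{\Xi_2(1/2^-)}-m_{\Xi_2(1/2^+)}=m_\Xi+W_N\simeq2.13\ \text{GeV}.
\label{Xi}
\end{equation}
In particular, $\Xi(1620)$ and $\Xi(1690)$ cannot both be negative-parity members of these
multiplets.

The same trace clarifies the ordering problem of Ref.\ \cite{MGKH}. There, $U(1)_A$ invariance is
imposed with the charges of three quarks, which forbids the $\kappa$ terms. Up to second order in
$\Phi$, the only diagonal entries are then proportional to $v_1$ for $N$ and $\Xi$, and to $v_3$
for $\Sigma$. It follows that $W_\Sigma=rW_\Xi=rW_N$. For the value $r=1.37$ used there,
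$W_\Sigma-W_\Xi\simeq0.3$ GeV, which pushes the negative-parity $\Sigma$ states up relative to the
$\Xi$ states. In Eq.\ (\ref{W}) this difference has the opposite sign.

\subsection{Pseudoscalar and Axial Couplings}

In the eLSM the pseudoscalar fields are rescaled by $Z$ (for $\pi$ and $\eta_N$) and $Z_S$ (for
$\eta_S$) \cite{Parganlija}. To first order in the neutral pseudoscalars,
$\Phi_{ii}=v_ie^{i\theta_i}$ with
\begin{equation}
\theta_1=\frac{\eta_N+\pi^0}{f},\qquad\theta_3=\xi\,\frac{\eta_S}{f},\qquad
f=\frac{\varphi_N}{Z},\qquad\xi=\frac{Z_S\varphi_N}{Z\varphi_S}.
\end{equation}
The shift which removes the mixing with the axial-vector mesons adds
$\frac12\zeta\,\partial_\mu\theta_1$ to $(A_\mu)_{11}$. Here $\zeta=(1-Z^{-2})/g_1$, and $g_1$ is the
coupling in the covariant derivative of $\Phi$.

Consider the proton-like component $B\equiv B_{13}$. In Eq.\ (\ref{L}) a factor $\Phi$ acting on the
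left index supplies $e^{i\theta_1}$, and one acting on the right index supplies $e^{i\theta_3}$.
Comparing term by term, we find
\begin{equation}
-\mathcal L_\Phi=\bar B_L\,e^{i\Theta/2}\M\,e^{i\Theta/2}B_R+\text{h.c.},\qquad
\Theta=X\theta_1+S\theta_3,\qquad S=\diag(1,-1,-1,1).
\end{equation}
The substitution $B\to e^{-i\gamma^5\Theta/2}B$ removes these phases and leaves on-shell amplitudes
unchanged. The kinetic term and $\mathcal L_V$ then give
\begin{equation}
\mathcal L_{\rm int}=\tfrac12\,\bar B\gamma^\mu\gamma^5
\bigl(G\,\partial_\mu\theta_1+S\,\partial_\mu\theta_3\bigr)B,\qquad G=X(1-\zeta C).
\label{Lint}
\end{equation}
The matrix $G$ is the axial-coupling matrix of Ref.\ \cite{OZGR} written in our basis. It is
diagonal, and its four entries can be chosen freely through the $c_k$. The matrix $S$ records the
chirality of the diquark and contains no parameter.

We number the states $N(939)$, $N(1535)$, $N(1440)$, $N(1650)$ by $n=1,\dots,4$ and write
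$G_{mn}=u_m^TGu_n$ and $S_{mn}=u_m^TSu_n$. The axial coupling of state $n$ is $G_{nn}$. With
$\eta=\eta_N\cos\phi_P+\eta_S\sin\phi_P$, the decays to the nucleon are governed by
\begin{equation}
A^\pi_n=G_{1n},\qquad A^\eta_n=G_{1n}\cos\phi_P+\xi\,S_{1n}\sin\phi_P ,
\label{A}
\end{equation}
see Appendix B. As a check, in the $SU(3)$ limit $G_{11}=D+F$ and $S_{11}=D-F$, and
Eq.\ (\ref{Lint}) gives the familiar $\eta_8$ coupling $(G_{11}-2S_{11})/\sqrt3=(3F-D)/\sqrt3$.

The second term of $A^\eta_n$ was set to zero in Ref.\ \cite{OZGR}. The ratio
$\Gamma_{N(1535)\to N\eta}/\Gamma_{N(1535)\to N\pi}$ is then close to $0.06$ for all baryonic
couplings, which is why that fit could not succeed. However, $S^2=1$ implies
\begin{equation}
S_{11}^2+S_{12}^2+S_{13}^2+S_{14}^2=1 .
\label{unit}
\end{equation}
This is a sum rule of the kind known from algebraic realizations of chiral symmetry
\cite{Weinberg}. Since $D-F\simeq0.3$, \emph{at least one resonance must have a large coupling to
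$N\eta_S$.} The mixing matrices of the three minima in Ref.\ \cite{OZGR} in fact give
$|S_{12}|\simeq0.5$, $0.8$, and $1.0$, while the pion width requires only $|G_{12}|\simeq0.2$.
The $\eta_S$ vertex originates in the $\kappa$ terms, which violate $U(1)_A$ when the charges are
counted by quarks. The mechanism is thus related to the anomaly, as proposed in
Ref.\ \cite{anomaly}, but its strength is fixed by the nucleon mass matrix.

The matrix $S$ can be tested independently. The transition $\Sigma^-=B_{21}\to n=B_{23}$ changes only
the right index, so $\mathcal L_V$ does not contribute to it. Up to a sign, the Noether charges on
this index are the unit matrix for the vector current and $S$ for the axial current. Hence
\begin{equation}
\left|\frac{g_A}{g_V}\right|_{\Sigma^-\to n}=\left|\frac{u_N^TSu_\Sigma}{u_N^Tu_\Sigma}\right| ,
\label{Sn}
\end{equation}
where $u_N$ and $u_\Sigma$ are the ground-state eigenvectors.

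\subsection{Chiral Partners}

As in Ref.\ \cite{OZGR}, we call two states chiral partners if their masses, followed continuously,
merge when the condensate is removed. We use Eq.\ (\ref{Ls}) as written and scale
$\langle\Phi\rangle\to t\langle\Phi\rangle$, so that $d\to t^2d$, $y\to ty$, and $\mu$ stays fixed.
Level crossings are expected to be exceptional \cite{vNW}. In this model we can give an explicit
condition which excludes them.

Suppose that $\lambda$ is a degenerate eigenvalue. Then $\M-\lambda$ has rank at most two, and all
its $3\times3$ minors vanish. Deleting row 1 and column 4, and then row 2 and column 3, we obtain
\begin{equation}
y_2\mu_1e_2+y_1\mu_2e_3=0,\qquad y_2\mu_2e_1+y_1\mu_1e_4=0 .
\end{equation}
Both equations are linear in $\lambda$. Eliminating it gives $\mathcal C=0$, where
\begin{equation}
\mathcal C=(y_2\mu_1d_2+y_1\mu_2d_3)(y_2\mu_2+y_1\mu_1)
-(y_2\mu_2d_1+y_1\mu_1d_4)(y_2\mu_1+y_1\mu_2).
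\label{C}
\end{equation}
Along the path, $\mathcal C(t)=t^4\,\mathcal C(1)$. If $\mathcal C\neq0$ in the vacuum, the four
eigenvalues therefore remain distinct for all $t>0$ and keep their order.

At $t=0$ the eigenvalues are $\pm\mu_1$ and $\pm\mu_2$. The two inner levels thus tend to
$\pm\min_k|\mu_k|$ and the two outer levels to $\pm\max_k|\mu_k|$. In the vacuum the inner levels
are the lightest states of each parity. \emph{Hence, whenever $\mathcal C\neq0$, the lightest
positive-parity and the lightest negative-parity state are chiral partners, and so are the two
heavier states.} This holds separately for $N$, $\Lambda$, $\Sigma$, and $\Xi$. For the nucleons it
also holds on the path $\varphi_N\to0$ at fixed $\varphi_S$ used in Ref.\ \cite{OZGR}, where
$\mathcal C\propto\varphi_N^3$. The pairing found there is thus a consequence of the order of the
measured masses and does not depend on the fit. It need not agree with a pairing by dominant
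wave-function components, such as the one studied in Ref.\ \cite{YH}.

\section{Results}

We take the mesonic parameters from the fit of Ref.\ \cite{Parganlija}: $\varphi_N=164.6$ MeV,
$\varphi_S=126.2$ MeV, $Z=1.709$, $Z_S=1.539$, $g_1=5.84$, and $\phi_P=-44.6^\circ$. They give
$r=1.0843$, $f=96.3$ MeV, $\xi=1.175$, and
\begin{equation}
A^\eta_n=0.712\,G_{1n}-0.825\,S_{1n}.
\end{equation}
No numerical minimization is used. Every number below can be checked by substitution in the
formulas of Sec.\ 2 and the appendices.

\subsection{The Nucleons}

To make the values of $\chi^2$ comparable, we use the data and errors of Ref.\ \cite{OZGR}, which
were compiled from experiment \cite{PDG14} and lattice QCD \cite{TK}. The parameters can be
constructed from the observables in three steps.

\begin{enumerate}
\item Start in the basis of physical states, where the mass matrix is
$\diag(939,-1530,1430,-1650)$ MeV. Choose any two-dimensional plane, and let $S=+1$ on it and
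$S=-1$ on its orthogonal complement.
\item Diagonalize the $2\times2$ restriction of the mass matrix to each of the two planes. Call the
eigenvectors $\psi,\chi'$ in the first plane and $\chi,\psi'$ in the second. In this basis the
$\psi\chi'$ and $\chi\psi'$ entries vanish. The matrix therefore has the form (\ref{M}), and its
eight entries determine the eight parameters of Eq.\ (\ref{L}).
\item Prescribe the four numbers $G_{1n}$. Provided that $u_1$ has no vanishing component, the
equation $Gu_1=\sum_nG_{1n}u_n$ is solved by the diagonal matrix with entries
$\sum_nG_{1n}(u_n)_a/(u_1)_a$. This determines the four $c_k$.
\end{enumerate}
In this way the four masses, $g_A^N$, and the three pion widths are reproduced identically. The four
angles which specify the plane remain available for the other five observables.

We take $(G_{1n})=(1.267,-0.224,0.505,-0.219)$. The two planes are spanned by the exactly
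orthonormal vectors
\begin{equation}
\begin{aligned}
S=+1:&\quad p_1=(0.8,\,0.36,\,0.48,\,0),&p_2&=(0,\,0.7488,\,-0.5616,\,0.352),\\
S=-1:&\quad q_1=(-0.6,\,0.48,\,0.64,\,0),&q_2&=(0,\,-0.2816,\,0.2112,\,0.936).
\end{aligned}
\end{equation}
This choice gives $(S_{1n})=(0.28,\,0.576,\,0.768,\,0)$. The two restrictions of the mass matrix are
\begin{equation}
\begin{pmatrix}732.1&-797.9\\-797.9&-611.3\end{pmatrix}\text{MeV},\qquad
\begin{pmatrix}571.3&400.1\\400.1&-1503.1\end{pmatrix}\text{MeV}.
\end{equation}
Their eigenvectors are $\psi=0.9066\,p_1-0.4219\,p_2$, $\chi'=-0.4219\,p_1-0.9066\,p_2$,
$\chi=0.9831\,q_1+0.1830\,q_2$, and $\psi'=-0.1830\,q_1+0.9831\,q_2$. The physical fields are then
\begin{equation}
\begin{pmatrix}N_{939}\\ \gamma^5N_{1535}\\ N_{1440}\\ \gamma^5N_{1650}\end{pmatrix}=
\left(\begin{array}{rrrr}
0.7253&-0.5899&0.1098&-0.3375\\
0.0105&0.4203&-0.3647&-0.8308\\
0.6721&0.6678&0.0905&0.3067\\
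-0.1485&0.1713&0.9202&-0.3191\end{array}\right)
\begin{pmatrix}\psi\\ \chi\\ \psi'\\ \chi'\end{pmatrix},
\label{U}
\end{equation}
and the third step gives
\begin{equation}
G=\diag(1.7766,\;0.9185,\;0.5920,\;0.0497).
\end{equation}
The entries of the mass matrix are listed in the first column of Table \ref{t2}. They correspond to
\begin{gather}
m_{0,1}=393\ \text{MeV},\quad m_{0,2}=1104\ \text{MeV},\quad g_N=3.35,\quad g_M=0.314,\nonumber\\
(\kappa_1,\kappa_1',\kappa_2,\kappa_2')=(-87.9,\,-150.2,\,214.8,\,133.8)\ \text{GeV}^{-1},\quad
(c_1,c_2,c_3,c_4)=(0.72,\,-6.9,\,14.1,\,9.3).
\end{gather}

\begin{table}[tbh]
\caption{Nucleonic observables (masses and widths in MeV). Both theoretical columns refer to the
same twelve-parameter Lagrangian.}
\label{t1}
\begin{center}
\begin{tabular}{l|c|c|c}
&this work&Ref.\ \cite{OZGR}, minimum 1&experiment/lattice\\\hline
$m_N$&939&938.9&$938.9\pm1$\\
$m_{N(1440)}$&1430&1430&$1430\pm70$\\
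$m_{N(1535)}$&1530&1561&$1530\pm80$\\
$m_{N(1650)}$&1650&1658&$1650\pm80$\\
$\Gamma_{N(1440)\to N\pi}$&195&195&$195\pm87$\\
$\Gamma_{N(1535)\to N\pi}$&68&72&$68\pm19$\\
$\Gamma_{N(1535)\to N\eta}$&\textbf{65}&\textbf{5.5}&$\mathbf{63\pm18}$\\
$\Gamma_{N(1650)\to N\pi}$&105&112&$105\pm37$\\
$\Gamma_{N(1650)\to N\eta}$&10.8&11.7&$15\pm8$\\
$g_A^N$&1.267&1.267&$1.267\pm0.003$\\
$g_A^{N(1440)}$&1.22&1.20&$1.2\pm0.2$\\
$g_A^{N(1535)}$&0.28&0.20&$0.2\pm0.3$\\
$g_A^{N(1650)}$&0.57&0.55&$0.55\pm0.2$\\\hline
$\chi^2$&0.4&10.3&
\end{tabular}
\end{center}
\end{table}

Table \ref{t1} compares the solution with the data. All thirteen observables lie within $0.6$
standard deviations. We do not claim that this point is the global minimum, so $0.4$ is an upper
bound on the minimal $\chi^2$. The agreement does not hinge on the precise value of $Z_S$: for
$\xi=1$ the width of $N(1535)\to N\eta$ would be 51 MeV.

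These observables cannot determine the chirally invariant masses. In the second step we may
exchange the names $\chi$ and $\psi'$. This leaves all $\lambda_n$, $G_{mn}$, and $S_{mn}$ unchanged,
but exchanges $(m_{0,1},m_{0,2})$ with $(y_1,y_2)$. Every solution therefore has a twin with exactly
the same entries in Table \ref{t1}. The twin of ours has $(m_{0,1},m_{0,2})=(275,26)$ MeV.

\subsection{The Hyperons}

We keep the twelve parameters above fixed. Requiring that 1193 MeV and 1660 MeV be roots of
Eq.\ (\ref{char}) for the $\Sigma$ gives two equations for $b_1$ and $b_2$. We take the solution with
$\mu_1=987.2$ MeV and $\mu_2=1456.2$ MeV. For the $\Xi$ we choose $\mu_2=1700$ MeV, which brings the
$\Lambda$ masses close to the data, and fix $\mu_1$ by $m_\Xi=1318$ MeV. The four new parameters are
\begin{equation}
a_1=54.7\ \text{MeV},\quad b_1=594.1\ \text{MeV},\quad
a_2=243.8\ \text{MeV},\quad b_2=351.9\ \text{MeV}.
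\end{equation}
All of them are positive, so each strange quark raises the mirror masses.

\begin{table}[tbh]
\caption{Entries of the matrices (\ref{M}) and the resulting masses in MeV. Masses with an asterisk
are input. The nominal masses of the assigned hyperons \cite{PDG24} are given in parentheses;
$\Sigma(1900)$ is not yet an established state. The last line is Eq.\ (\ref{C}).}
\label{t2}
\begin{center}
\begin{tabular}{l|c|c|c|c}
&$N$&$\Lambda$&$\Sigma$&$\Xi$\\\hline
$d_1$&$1103.4$&$1130.3$&$1017.7$&$1103.4$\\
$d_2$&$645.8$&$665.3$&$595.6$&$645.8$\\
$d_3$&$-1577.6$&$-1615.9$&$-1455.0$&$-1577.6$\\
$d_4$&$-982.6$&$-1012.4$&$-906.2$&$-982.6$\\
$y_1$&$275.4$&$290.2$&$275.4$&$298.6$\\
$y_2$&$25.9$&$27.2$&$25.9$&$28.0$\\
$\mu_1$&$393.1$&$647.5$&$987.2$&$1041.9$\\
$\mu_2$&$1104.3$&$1384.1$&$1456.2$&$1700.0$\\\hline
first $1/2^+$&$939^*$&1101 (1116)&$1193^*$&$1318^*$\\
second $1/2^+$&$1430^*$&1626 (1600)&$1660^*$&1866\\
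first $1/2^-$&$1530^*$&1722 (1670)&1732 (1750)&1901\\
second $1/2^-$&$1650^*$&1837 (1800)&1869 (1900)&2094\\\hline
$\mathcal C$ [GeV$^5$]&$-0.041$&$-0.082$&$-0.087$&$-0.145$
\end{tabular}
\end{center}
\end{table}

The spectrum is shown in Table \ref{t2}. The four parameters account for nine hyperon masses, with
a largest deviation of 52 MeV. This is within the $5\%$ tolerance of Ref.\ \cite{OZGR} and within the
100 MeV assigned to excited states in Ref.\ \cite{GKH}. The ordering $N<\Lambda<\Sigma<\Xi$ holds in
all four octets. With the chirally invariant version of $\mathcal L_s$, this is achieved by a
hadronic Lagrangian of second order in $\Phi$ which has neither $(3,6)$ fields nor explicit breaking
in the baryonic sector.

The eigenvector of $\Sigma(1193)$ is $u_\Sigma=(0.7407,-0.5061,0.2727,-0.3477)$. Together with the
first row of Eq.\ (\ref{U}), Eq.\ (\ref{Sn}) gives
\begin{equation}
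|g_A/g_V|_{\Sigma^-\to n}=\frac{0.326}{0.983}=0.33 ,
\end{equation}
to be compared with the measured $0.340\pm0.017$ \cite{PDG24}. Our choice of $S_{11}$ was guided by
this number. It is thus a fourteenth constraint met by the solution, not an independent prediction.

Finally, $\mathcal C\neq0$ for all four flavors. By Sec.\ 2.5 the chiral partners of $N(939)$,
$\Lambda(1116)$, and $\Sigma(1193)$ are $N(1535)$, $\Lambda(1670)$, and $\Sigma(1750)$. Those of
$N(1440)$, $\Lambda(1600)$, and $\Sigma(1660)$ are $N(1650)$, $\Lambda(1800)$, and $\Sigma(1900)$.
The partner of $\Xi(1318)$ is expected near 1.9 GeV.

\section{Conclusions and Outlook}

We have analyzed the four-multiplet mirror model with three flavors and full mixing. The large width
of $N(1535)\to N\eta$ requires no new interaction. It is produced by the $\eta_S$ coupling in
Eq.\ (\ref{Lint}), whose overall strength is fixed by the sum rule (\ref{unit}). The original
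Lagrangian then describes all the nucleonic data considered, but Eq.\ (\ref{Q}) shows that it cannot
describe the hyperons. With four more parameters, a single solution accounts for thirteen nucleonic
observables, nine hyperon masses, and the decay $\Sigma^-\to n$. The identification of the chiral
partners now rests on an exact argument and covers all flavors.

The calculation has several limitations. It is performed at tree level, and the $\kappa$ couplings
are large, with $|\kappa|v_3$ up to 19. The $\Lambda$ masses refer to the limit of heavy flavor
singlets, so $\Lambda(1405)$ is not described. The nucleonic sector has almost as many parameters as
data, so its small $\chi^2$ shows that the model can accommodate them, but is not a stringent
statistical test. Moreover, recent compilations \cite{PDG24} favor a larger width for
$N(1650)\to N\eta$ than the one in Table \ref{t1}. This would call for $S_{14}$ of order $0.1$ instead
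of zero.

The sum rule (\ref{Xi}) can be tested once the spins and parities of the excited $\Xi$ states are
known. The strong decays of the hyperons, which we have not computed, involve no further baryonic
parameter in the heavy-singlet limit. They provide the next test of the solution.

\appendix

\section{The Mass Matrix of the $\Lambda$ States}

The traces of $\chi$ and $\chi'$ are chiral singlets, and we omit them. In the space of the diagonal
flavor components $(11,22,33)$, the $\Lambda$ of these two fields is then $o=(1,1,-2)/\sqrt6$.

For $\psi$ and $\psi'$ the trace is not chirally invariant. The Lagrangian of Ref.\ \cite{OZGR}
contains, however, the term $\epsilon_1\Tr\{\bar\psi_L\Phi\}\Tr\{\psi_R\Phi\}+\text{h.c.}$ and an
analogous term with $\epsilon_2$ for $\psi'$. In the vacuum each gives a mass proportional to
$\epsilon_k$ to the direction $(1,1,r)$ and affects no other state. Like
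Refs.\ \cite{MGKH,GaoHarada}, we treat the singlets as heavy. Eliminating them changes the remaining
matrix by a Schur complement of order $1/\epsilon_k$, which vanishes for $|\epsilon_k|\to\infty$.
The $\Lambda$ of $\psi$ and $\psi'$ is then the orthogonal isoscalar direction
$w=(r,r,-2)/\sqrt{2r^2+4}$.

The diagonal components have the entries (\ref{M}) with $i=j$. Projecting them on $w$ and $o$, and
expressing the result through the nucleonic $d$ and $y$, we obtain
\begin{gather}
d^\Lambda_{1,3}=\frac{3r}{r^2+2}\,d_{1,3},\qquad
d^\Lambda_{2,4}=\frac{1+2r^2}{3r}\,d_{2,4},\qquad
y^\Lambda_k=\frac{\sqrt3\,r}{\sqrt{r^2+2}}\,y_k,\nonumber\\
\mu_1^\Lambda=m_{0,1}+\frac{2a_1+r^2b_1}{r^2+2},\qquad
\mu_2^\Lambda=m_{0,2}+\frac{2a_2+b_2}{3}.
\end{gather}
The three prefactors in the first line are $1.0243$, $1.0303$, and $1.0539$.

\section{Decay Widths}

By the Dirac equation, the derivative vertex (\ref{Lint}) between the nucleon and state $n$ is
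equivalent on shell to a Yukawa vertex of strength $(\lambda_1+\lambda_n)A^P_n/(2f)$. It is
pseudoscalar for $\lambda_n>0$ and scalar for $\lambda_n<0$. The width is therefore
\begin{equation}
\Gamma_{n\to NP}=\nu_P\,\frac{p\,\bigl[E_N-\mathrm{sgn}(\lambda_n)\,m_N\bigr]}{4\pi m_n}
\left(\frac{\lambda_1+\lambda_n}{2f}\right)^2\bigl(A_n^P\bigr)^2\equiv K^P_n\bigl(A_n^P\bigr)^2 ,
\end{equation}
where $\nu_\pi=3$, $\nu_\eta=1$, $m_n=|\lambda_n|$, $E_N=(m_n^2+m_N^2-m_P^2)/(2m_n)$, and
$p=\sqrt{E_N^2-m_N^2}$. For $m_\pi=138$ MeV and $m_\eta=548$ MeV,
\begin{equation}
(K^\pi_2,K^\pi_3,K^\pi_4)=(1350,\,764,\,2182)\ \text{MeV},\qquad
(K^\eta_2,K^\eta_4)=(161.5,\,443)\ \text{MeV}.
\end{equation}
Our solution has $A^\eta_2=-0.159-0.475=-0.634$ and $A_4^\eta=-0.156$, which gives the $\eta$ widths
in Table \ref{t1}.

\end{document}
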